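\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{bm}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\intercal}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal bounds on irreversibility in linear systems with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a linear system driven by colored noise, the auto-covariance function and the area enclosing rates are fixed by the two-point correlations of the noise. The irreversibility of entire trajectories, measured by the Kullback-Leibler divergence rate between forward and reversed paths, is not. We determine exactly how far it can vary. For any stable linear system with thermal noise, and for prescribed correlations of the colored noise with a nonvanishing spectrum, the values produced by time-reversible noises of arbitrary statistics fill an interval. We give both endpoints explicitly. In a harmonic trap with exponentially correlated noise, the upper endpoint is less than half of the entropy production. In an elastic network, the lower endpoint is at least half of the Gaussian value when one bead is driven, but zero when all beads are. For telegraph noise we also obtain the exact leading behavior at strong driving.
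\end{abstract}
\maketitle

\section{Introduction}
\noindent
A recording of a system in thermal equilibrium looks statistically the same when played backwards. Violations of this symmetry offer a non-invasive way to detect activity, and have been measured in living cells and electronic circuits \cite{Battle2016,Gonzalez2019}. The forces that drive such systems are often persistent and far from Gaussian, as for molecular motors that switch between a few states. Usually little is known about them beyond their correlation function. It is therefore important to know what this function implies about irreversibility.

For linear dynamics, Gradziuk, Torregrosa and Broedersz \cite{GTB} answered this question at the level of two-point measures. They expressed the auto-covariance function and the area enclosing rates through a Lyapunov equation, for noise of any statistics. They also pointed out that noises with equal correlations can generate very different trajectories. Indeed, a non-Gaussian linear process can be irreversible even though its two-point function is symmetric \cite{Weiss1975,Lucente2023}. A measure that accounts for all orders is the Kullback-Leibler divergence rate $\sigma$ between forward and reversed trajectories \cite{Roldan2012}.

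When the driving force is not observed, the trajectories are non-Markovian and $\sigma$ is difficult to calculate. It is known for Gaussian noise \cite{Pinsker,Dabelow2019,Seara2021}. For non-Gaussian noise, Knight, Kaveh and Pruessner developed an expansion in the strength of the driving \cite{Knight2025}, recently extended to particles in potentials \cite{Knight2026}. At arbitrary strength, $\sigma$ is bounded from above by the entropy production obtained when the force is recorded too \cite{Dabelow2019,Knight2025}. Lower bounds based on the asymmetry of correlation functions are also available \cite{Raux2026,Ma2026}, but they concern the entropy production of a complete underlying Markov process, which can exceed $\sigma$.

Here we find the best possible upper and lower bounds on $\sigma$ in terms of the two-point data used in Ref.~\cite{GTB}, and we show that every value between them occurs. The result is not perturbative and holds in any dimension, with or without non-conservative forces. We first define the class of systems, then present the bounds and the mechanisms that saturate them. Next we calculate $\sigma$ for strong telegraph noise, and finally we apply the formulas to a harmonic trap and to elastic networks. The proofs are given in the appendices.

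\section{Linear systems with thermal and colored noise}
We consider $n$ overdamped degrees of freedom obeying
\begin{equation}
\dot\x(t)=\A\x(t)+\f(t)+\sqrt{2\D_0}\,\bm\xi(t).
\label{Langevin}
\end{equation}
All eigenvalues of $\A$ have negative real parts, $\bm\xi$ is normalized Gaussian white noise, and $\D_0$ is positive definite. A linear change of coordinates does not affect irreversibility, so we set $2\D_0=\I$. In these coordinates the undriven system obeys detailed balance exactly when $\A$ is symmetric, which we do not assume.

The colored noise $\f$ is stationary, independent of $\bm\xi$, and satisfies
\begin{equation}
\av{\f}=0,\qquad \av{\f(t+s)\f^\T(t)}=\K(s)=\int\frac{d\omega}{2\pi}\,\Sp(\omega)e^{i\omega s},
\label{K}
\end{equation}
with $\K$ continuous, integrable and even. The noise acts in the subspace $V$ spanned by the columns of $\K(0)$, and $\Pi$ denotes the orthogonal projector onto $V$. We assume that $\Sp(\omega)$ is positive definite on $V$ at every frequency. The noise of Ref.~\cite{GTB} has $\K(s)=2\D\G(s)$, or a sum of such terms, and meets these conditions when $\G$ decays exponentially as $e^{-|s|/\tau}$.

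We call a noise \emph{admissible} if it satisfies Eq.~\eqref{K} and $\f(-t)$ has the same statistics as $\f(t)$. The force then carries no arrow of time of its own. Ornstein-Uhlenbeck (OU) noise and telegraph noise are two admissible noises with the same $\K$. Nothing is assumed about higher moments or Markovianity.

The stationary solution is a sum of independent parts, $\x=\z+\y$. The thermal part $\z$ has covariance $\C_0$ and the familiar entropy production rate $\sigma_0$:
\begin{equation}
\A\C_0+\C_0\A^\T=-\I,\qquad \sigma_0=2\tr(\bm\Omega_0\C_0\bm\Omega_0^\T),\qquad \bm\Omega_0=\A+\tfrac12\C_0^{-1}.
\end{equation}
The driven part is $\y(t)=\int_0^\infty e^{\A t'}\f(t-t')\,dt'$. For $\K=2\D\G$, its covariance $\C$ follows from the spreading matrix $\B(s)$ of Ref.~\cite{GTB}:
\begin{equation}
\A\C+\C\A^\T=-[\B(0)\D+\D\B^\T(0)],\qquad \B(s)=2\int_0^\infty e^{\A t}\G(t+s)\,dt .
\label{Lyap}
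\end{equation}

Let $P$ be the probability law of $\x(t)$ on $[0,T]$ and $\tilde P$ that of $\x(T-t)$. The irreversibility rate is
\begin{equation}
\sigma=\limsup_{T\to\infty}\frac{\mathcal D_T}{T},\qquad \mathcal D_T=\KL(P\|\tilde P)=\KL(\tilde P\|P),
\end{equation}
where $\KL(P\|Q)=\int\ln(dP/dQ)\,dP$. We use the upper limit so that $\sigma$ is defined for every stationary noise. All inequalities below hold for the lower limit as well.

\section{Range of the irreversibility rate}
\label{sec:range}
Consider an observer who knows $\A$ and is shown a reversed recording. To make $\y$ retrace its path, the force $\f=\dot\y-\A\y$ would have to be replaced by
\begin{equation}
\h=-\dot\y-\A\y=-\f-2\A\y,
\end{equation}
played backwards. We call $\h$ the reversing force. The total random force that the observer infers from the reversed recording has the spectrum
\begin{equation}
\N(\omega)=\U(\I+\Sp)\U^\dagger,\qquad \U(\omega)=(\A-i\omega)(\A+i\omega)^{-1},
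\label{N}
\end{equation}
instead of $\I+\Sp$. For Gaussian noise this mismatch determines $\sigma$, and the known result \cite{Pinsker,Seara2021} reads
\begin{equation}
\sigma_{\rm G}=\int\frac{d\omega}{4\pi}\left\{\tr[(\I+\Sp)^{-1}\N]-n\right\}.
\label{Gauss}
\end{equation}

For a general noise, $\sigma$ is small if some plausible force history resembles the reversing force. The actual history played backwards is always plausible, and by stationarity so is any shifted copy of it. This leads to the upper bound (Appendix~\ref{app:upper})
\begin{equation}
\sigma_{\max}=\inf_{s\in\mathbb R}\Sigma(s),\qquad \Sigma(s)=\sigma_0+\tfrac12\av{|\h(t)-\f(t-s)|^2}.
\label{max}
\end{equation}
Only two-point functions enter. For $\K=2\D\G$ we have $\av{\y(t)\f^\T(t-s)}=\B(-s)\D$, so that
\begin{equation}
\Sigma(s)=\sigma_0+2\tr\left\{\A\C\A^\T+[\G(0)+\G(s)]\D+\A[\B(0)+\B(-s)]\D\right\},
\end{equation}
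with $\C$ given by Eq.~\eqref{Lyap}.

At zero lag, $\Sigma(0)=\sigma_0+2\av{|\dot\y|^2}$ is the entropy production rate with the force recorded and treated as even under time reversal. This is the previously known bound \cite{Dabelow2019,Knight2025}. For small $s>0$, using $\av{\A\dot\y\cdot\A\y}=0$, we find
\begin{equation}
\Sigma(s)-\Sigma(0)=\tr[\K(s)-\K(0)]+2\av{\f(0)\cdot\A[\y(s)-\y(0)]}\le 2s\av{\dot\y\cdot\A\dot\y}+o(s).
\end{equation}
Hence $\sigma_{\max}<\Sigma(0)$ for every driven system with symmetric $\A$. If $\f$ and $-\f$ are known to have equal statistics, Eq.~\eqref{max} with $\h+\f$ in place of $\h-\f$ is a second upper bound. We do not assume this additional symmetry.

The lower bound comes from the features of $\N$ that no active force can explain. An independent force adds fluctuations to the thermal background, and it adds them only within $V$. The part of $\N$ that it can account for is
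\begin{equation}
\M(\omega)=\left[\Pi\,(\N(\omega)-\I)\,\Pi\right]_+ ,
\end{equation}
where $[\,\cdot\,]_+$ replaces negative eigenvalues by zero. With $\psi(\nu)=\nu-1-\ln\nu$, the remainder gives (Appendix~\ref{app:lower})
\begin{equation}
\sigma_{\min}=\int\frac{d\omega}{4\pi}\left[\tr\psi(\N)-\tr\psi(\I+\M)\right].
\label{min}
\end{equation}
The integrand is nonnegative and vanishes only where $\N=\I+\M$.

Our main result is that these two numbers contain everything that $\A$ and $\K$ imply about $\sigma$. \emph{Every admissible noise satisfies}
\begin{equation}
\sigma_{\min}\le\sigma\le\sigma_{\max},
\label{main}
\end{equation}
\emph{and every number strictly between $\sigma_{\min}$ and $\sigma_{\max}$ is the irreversibility rate of an admissible noise. This noise can be chosen to be mixing.} Mixing means that events separated by a long time become independent, so the result does not rely on averaging over non-ergodic ensembles. The correlations $\K$ are matched exactly, although the endpoints themselves need not be attained.

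The two ends of the interval are approached by different mechanisms. Near $\sigma_{\min}$, the noise is almost always Gaussian with a spectrum close to $\Sp$, but has rare, long episodes with a spectrum close to $\M$ (Appendix~\ref{app:minopt}). The observer can mistake a reversed recording for one such episode. Near $\sigma_{\max}$, the noise is assembled from a small repertoire of long, nearly orthogonal waveforms (Appendix~\ref{app:maxopt}). The observer recognizes the waveforms despite the thermal noise, and can adjust only their timing. Superposing the two noises gives the intermediate values (Appendix~\ref{app:inter}).

\section{Strong driving by telegraph noise}
To locate a particular noise within the interval, we need information beyond $\K$. For strong driving this information takes a simple form. Let $\f$ be a function of an irreducible finite-state Markov process, and let $\mathcal F$ be the set of its values. Any finite collection of independent telegraph forces is of this type. If $\f$ is replaced by $\lambda\f$ in Eq.~\eqref{Langevin}, then (Appendix~\ref{app:strong})
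\begin{equation}
\lim_{\lambda\to\infty}\frac{\sigma}{\lambda^2}=\tfrac12\av{\dist^2(\h,\mathcal F)},
\label{strong}
\end{equation}
where $\h$ is the reversing force at $\lambda=1$. The same limit describes weak thermal noise at fixed driving, and is opposite to the regime of Refs.~\cite{Knight2025,Knight2026}. A functional of the full non-Markovian path distribution thus reduces to a single-time average: the mean squared distance from the force needed to reverse the motion to the nearest force that the noise can exert. Gaussian noise obeys Eq.~\eqref{strong} with $\mathcal F$ replaced by $V$.

\section{Example applications}
Consider first one particle in a harmonic trap, with $\A=-k$ and $K(s)=v^2e^{-|s|/\tau}$. We restore $D_0$ and write $\theta=k\tau$. No two-point measure detects irreversibility in this system, and $\sigma_{\min}=\sigma_{\rm G}=0$. Since $\av{h^2}=v^2$, Eq.~\eqref{max} gives $\Sigma(s)=v^2[1-\rho(s)]/(2D_0)$, where
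\begin{equation}
\rho(s)=\frac{\av{h(t)f(t-s)}}{v^2}=
\begin{cases}
\dfrac{\theta-1}{\theta+1}\,e^{s/\tau}, & s\le0,\\[2mm]
\dfrac{\theta+1}{\theta-1}\,e^{-s/\tau}-\dfrac{4\theta}{\theta^2-1}\,e^{-ks}, & s\ge0.
\end{cases}
\end{equation}
The maximum of $\rho$ lies at $s=\frac{2\tau}{\theta-1}\ln\frac{2\theta}{1+\theta}$, and therefore
\begin{equation}
\sigma_{\max}=\frac{v^2}{2D_0}\left[1-2\left(\frac{1+\theta}{2\theta}\right)^{\frac{\theta+1}{\theta-1}}\right],
\qquad \Sigma(0)=\frac{v^2}{D_0(1+\theta)}.
\end{equation}
At $\theta=1$ the square bracket equals $1-2/e$. With $m=(1+\theta)/(2\theta)>1/2$, the inequality $\sigma_{\max}<\Sigma(0)/2$ is equivalent to $\ln m/(m-1)<\ln4$. This holds because the left side decreases with $m$ and equals $\ln 4$ at $m=1/2$. For any admissible noise, the positions thus reveal less than half of the entropy production. The largest possible fraction tends to $1/2$ for $\theta\to0$, and to $\ln2-\frac12\approx0.19$ for $\theta\to\infty$.

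For telegraph noise, $f=\pm v$, the variable $q=kyf/v^2$ obeys $\dot q=k(1-q)$ and changes sign at rate $1/(2\tau)$. Its stationary density on $(-1,1)$ is proportional to $(1+q)^{\beta}(1-q)^{\beta-1}$ with $\beta=1/(2\theta)$, as substitution into the master equation confirms. Since $|h|=v|2q-1|$, Eq.~\eqref{strong} becomes
\begin{equation}
\lim_{D_0\to0}\frac{D_0\sigma}{v^2}=\frac{1-\av{|2q-1|}}{2}.
\end{equation}
For example, at $\theta=1/2$ the density is $(1+q)/2$ and $\av{|2q-1|}=19/24$. In units of $v^2/D_0$, OU noise then gives $0$, strong telegraph noise gives $5/48$, and the supremum over all admissible noises is $11/54$. The entropy production is $2/3$ in each case.

We now turn to networks of beads and springs in a common heat bath, such as the chains studied in Ref.~\cite{GTB}. Here $\A$ is symmetric, $\U$ is unitary, and $\N=\I+\U\Sp\U^\dagger$. Thus $\sigma_{\min}=0$ exactly when $\U(\omega)$ maps $V$ into itself for all $\omega$. Since $\U=\I-2i\omega(\A+i\omega)^{-1}$,
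\begin{equation}
\sigma_{\min}=0\quad\Longleftrightarrow\quad \A V\subseteq V .
\end{equation}
In particular, $\sigma_{\min}=0$ when all beads are driven and $\D$ has full rank. Yet for exponentially correlated noise the area enclosing rates are nonzero whenever $\A\D\ne\D\A$, as follows from the formula of Ref.~\cite{GTB}. In such a network neither these rates, nor even the full auto-covariance function, imply any positive lower bound on $\sigma$. The Gaussian estimate \eqref{Gauss} can be too large by an arbitrary factor.

The situation is different when a single bead or a single force dipole is active. Then $\Sp=g(\omega)\mathbf e\mathbf e^\T$ for a unit vector $\mathbf e$. With $r(\omega)=|\mathbf e^\T\U\mathbf e|^2\le1$, we obtain
\begin{equation}
\sigma_{\min}=\int\frac{d\omega}{4\pi}\left[(1-r)g-\ln\frac{1+g}{1+rg}\right],\qquad
\sigma_{\rm G}=\int\frac{d\omega}{4\pi}\,\frac{(1-r)g^2}{1+g}.
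\end{equation}
For two beads joined to each other and to two walls by unit springs, with one bead driven, $1-r=4\omega^2/[(1+\omega^2)(9+\omega^2)]$. In any network, the first integrand equals $\int_{rg}^{g}t\,dt/(1+t)$, which is at least $(1-r^2)g^2/[2(1+g)]$. Consequently
\begin{equation}
\sigma\ge\sigma_{\min}\ge\tfrac12\sigma_{\rm G}.
\end{equation}
With a single active element, half of the Gaussian estimate is a rigorous lower bound, whatever the statistics and strength of the driving.

\section{Conclusions}
We have determined the range of trajectory irreversibility that is compatible with given noise correlations in a linear system. This extends the analysis of Ref.~\cite{GTB} from two-point measures to the full path distribution, and no sharper bounds can be derived from the same data. A time lag lowers the upper bound below the entropy production. Whether a positive lower bound exists in an elastic network depends on where the active forces are applied.

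Our results require that all degrees of freedom are observed and subject to thermal noise. The noises that approach the endpoints have long-lived higher-order correlations, even when $\K$ decays quickly. It remains open how much the interval shrinks when the lifetime of these correlations, or the number of internal states of the noise, is limited.

\appendix

\section{Path probabilities and derivation of the upper bound}
\label{app:upper}
Throughout, $T\ge1$, and $c$ denotes positive constants that depend only on $\A$ and $\K$ unless stated otherwise. Let $(R\x)(t)=\x(T-t)$. We represent a path by
\begin{equation}
\Gamma\x=\left(\C_0^{-1/2}\x(0),\ \dot\x-\A\x\right)
\end{equation}
in the Hilbert space $\mathcal H=\mathbb R^n\oplus L^2([0,T];\mathbb R^n)$, with scalar product $(\cdot,\cdot)$. For rough paths, $\Gamma\x$ is a generalized element whose scalar products are stochastic integrals. The map $\Gamma$ is one-to-one, so we may regard $P$ and $\tilde P$ as the laws of
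\begin{equation}
X=\Gamma\x=\zeta+u,\qquad \tilde X=\Gamma R\x=\tilde\zeta+\tilde u .
\end{equation}
Here $\zeta=\Gamma\z$ is standard white noise on $\mathcal H$, $\tilde\zeta=\Gamma R\z$, and
\begin{equation}
u=(\C_0^{-1/2}\y(0),\f),\qquad \tilde u=(\C_0^{-1/2}\y(T),R\h).
\end{equation}

Since $\A$ is stable, $\|\Gamma\y\|^2$ is equivalent, uniformly in $T$, to the reversal-invariant expression $\int_0^T(|\y|^2+|\dot\y|^2)dt$. The involution $\mathcal U=\Gamma R\Gamma^{-1}$ therefore has norm at most $c$. The covariance operators $\mathcal K$ of $u$ and $\mathcal N=\mathcal U(1+\mathcal K)\mathcal U^*$ of $\tilde X$ satisfy
\begin{equation}
\|\mathcal K\|\le c\sup_\omega\|\Sp\|,\qquad \tr\mathcal K\le cT\tr\K(0),\qquad c^{-1}\le\mathcal N\le c ,
\label{opbounds}
\end{equation}
where the first two constants depend only on $\A$.

The process $R\z$ is a stationary OU process with drift matrix $\A-2\bm\Omega_0$ and covariance $\C_0$. By Girsanov's theorem, the divergence of $\tilde\zeta$ from $\zeta$ is $\sigma_0T$. Shifting these Gaussian laws by fixed vectors $w,w'\in\mathcal H$ gives
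\begin{equation}
\KL(\tilde\zeta+w\,\|\,\zeta+w')=\sigma_0T+\tfrac12\|w-w'\|^2 .
\label{shift}
\end{equation}
We now use the coupling argument for Gaussian-smoothed distributions \cite{Raginsky}. For admissible noise, $\f'(t)=\f(T-t-s)$ has the same law as $\f$. Let $u'$ be the corresponding vector. Joint convexity of the divergence yields
\begin{equation}
\mathcal D_T\le\sigma_0T+\tfrac12\av{\|\tilde u-u'\|^2}=T\,\Sigma(s)+O(1),
\end{equation}
which proves $\sigma\le\sigma_{\max}$. For sign-symmetric noise one may also use $-\f'$.

We record three further relations. By the Cameron-Martin formula, the density of $P$ with respect to the law of $\zeta$ is
\begin{equation}
Z(X)=\left\langle e^{(u',X)-\|u'\|^2/2}\right\rangle',
\end{equation}
where from now on a prime marks an independent copy of the noise and the average over it. Let $I=\frac12\av{\|u\|^2}-\av{\ln Z(X)}$ be the mutual information between $u$ and $X$, which equals that between $u$ and $\tilde X$. If $\tilde P_u$ is the law of $\tilde X$ given $u$, then $\av{\KL(\tilde P_u\|P)}=I+\mathcal D_T$. Evaluating the left side with Eq.~\eqref{shift} at $w'=0$, we get
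\begin{equation}
\mathcal D_T=\sigma_0T+\tfrac12\av{\|\tilde u\|^2}-I-\av{\ln Z(\tilde X)} .
\label{identity}
\end{equation}

Next, let $\hat u$ be a function of the noise history that takes at most $e^H$ values in $\mathcal H$. By the chain rule, and by comparing the law of $X$ given $u$ with that of $\zeta+\hat u$,
\begin{equation}
I\le H+\tfrac12\av{\|u-\hat u\|^2}.
\label{info}
\end{equation}
Finally, if $Y$ is centered Gaussian with covariance operator at most $c$, then
\begin{equation}
\left\langle\ln\av{e^{(u',Y)}}'\right\rangle\le c\sqrt H\max\|\hat u\|+\ln\left\langle e^{c\|u-\hat u\|^2}\right\rangle .
\label{net}
\end{equation}
To see this, write $(u',Y)\le\max(\hat u,Y)+(u'-\hat u',Y)$. The expected maximum of $e^H$ centered Gaussian variables is at most $\sqrt{2H}$ times their largest standard deviation. For the second term, Jensen's inequality moves the average over $Y$ inside the logarithm.

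\section{Derivation of the lower bound}
\label{app:lower}
Let $\gamma_{\mathcal S}$ denote the centered Gaussian law with covariance $\mathcal S$, and write
\begin{equation}
\Delta(\mathcal N,\mathcal S)=\KL(\gamma_{\mathcal N}\|\gamma_{\mathcal S})=\tfrac12\tr\psi(\mathcal S^{-1/2}\mathcal N\mathcal S^{-1/2}).
\end{equation}
Extend $\Pi$ to $\mathcal H$ by letting it act as the identity on the first summand, so that $\Pi u=u$. Put $\mathcal M=[\Pi(\mathcal N-1)\Pi]_+$. We claim that
\begin{equation}
\mathcal D_T\ge\Delta(\mathcal N,1+\mathcal M)=\tfrac12\left[\tr\psi(\mathcal N)-\tr\psi(1+\mathcal M)\right].
\label{finiteT}
\end{equation}

Suppose first that $\mathcal H$ is finite dimensional. A unit eigenvector $e$ of $\mathcal M$ with eigenvalue $\mu>0$ has $(e,\mathcal Ne)=1+\mu$. Hence $\tr[(1+\mathcal M)^{-1}\mathcal N]=\tr\mathcal N-\tr\mathcal M$, which gives the equality. The same calculation for $\N$ and $\M$ proves the statement following Eq.~\eqref{min}.

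For the inequality we use the Donsker-Varadhan bound $\KL(\tilde P\|P)\ge\int\phi\,d\tilde P-\ln\int e^\phi dP$ with $\phi=\ln(\gamma_{\mathcal N}/\gamma_{1+\mathcal M})$. As $\phi$ is quadratic, the first term equals $\Delta(\mathcal N,1+\mathcal M)$. In the second term,
\begin{equation}
\int e^\phi dP=\left\langle\int\gamma_{\mathcal N}(X)\frac{\gamma_1(X-u)}{\gamma_{1+\mathcal M}(X)}\,dX\right\rangle ,
\end{equation}
the ratio depends only on $\Pi X$. The integral factorizes in an eigenbasis of $\Pi\mathcal N\Pi$ on the range of $\Pi$. An eigenvalue $\nu_i\ge1$ contributes the factor $1$, and an eigenvalue $\nu_i<1$ contributes $e^{-(1-\nu_i)u_i^2/2}$. Thus $\int e^\phi dP\le1$ for every distribution of $u$, and Eq.~\eqref{finiteT} follows.

To treat the actual space $\mathcal H$, let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. For a bounded, square-integrable Hermitian matrix function $m(\omega)$ with inverse Fourier transform $\check m$, let $W_T(m)$ be the operator with kernel $\check m(t-t')$ on $[0,T]$, extended by zero to $\mathbb R^n$. The function $\N-\I$ is of this type, since $\U\U^\dagger-\I=O(1/\omega)$. By Eqs.~\eqref{N} and \eqref{opbounds}, $\mathcal N-1$ differs from $W_T(\N-\I)$ by an operator of rank at most $2n$ and norm at most $c$. In particular it is Hilbert-Schmidt.

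Now project onto $\mathbb R^n$ and the polynomials of increasing degree. These projections commute with $\Pi$ and together determine the path, so the projected divergences increase to the full one \cite{Pinsker}. The projections of $\mathcal N-1$ converge in Hilbert-Schmidt norm, and both expressions on the right of Eq.~\eqref{finiteT} are continuous in this norm. This proves Eq.~\eqref{finiteT} in general.

It remains to take $T\to\infty$, by a Szeg\H{o}-type argument \cite{Szego}. For uniformly bounded self-adjoint operators $\mathcal X_T$, write $\mathcal X_T\sim m$ if $\|\mathcal X_T-W_T(m)\|_2^2=o(T)$. Then
\begin{equation}
\frac{\|\mathcal X_T\|_2^2}{T}\to\int\frac{d\omega}{2\pi}\tr m^2,\qquad F(\mathcal X_T)\sim F(m)
\label{szego}
\end{equation}
for every continuous real $F$ with $F(t)/t$ bounded. The first statement follows from $\|W_T(m)\|_2^2=\int(T-|t|)_+|\check m(t)|^2dt$. For the second, the part of the convolution that maps $[0,T]$ to its complement has squared norm $\int\min(|t|,T)|\check m(t)|^2dt=o(T)$. By induction, $\mathcal X_T^j\sim m^j$ for all $j\ge1$. Uniform polynomial approximation of $F(t)/t$ settles the case in which this quotient is continuous. In general, let $\chi_\delta(t)=(1-|t|/\delta)_+$. The function $F(1-\chi_\delta)$ is covered by the previous case. The remainder $F\chi_\delta$ is bounded by a multiple of $|t\chi_\delta(t)|$, so its squared norm per unit time is asymptotically at most a multiple of $\int\tr[m\chi_\delta(m)]^2d\omega$. This vanishes as $\delta\to0$.

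Taking $F(t)=\max(t,0)$ gives $\mathcal M\sim\M$. Taking $F(t)=\sqrt{\psi(1+t)}$ on the spectral range allowed by Eq.~\eqref{opbounds} then gives
\begin{equation}
\Delta(\mathcal N,1+\mathcal M)=T\sigma_{\min}+o(T).
\label{limit}
\end{equation}
Together with Eq.~\eqref{finiteT}, this proves $\sigma\ge\sigma_{\min}$.

\section{Optimality of the lower bound}
\label{app:minopt}
Fix $0<\epsilon<1$. Let $\M_\epsilon$ equal $\M$ on a bounded symmetric frequency interval and vanish outside it, with $\int\frac{d\omega}{2\pi}\tr(\M-\M_\epsilon)^2\le\epsilon^2$. For small $p\in(0,\frac12)$, define three matrix kernels by their Fourier transforms,
\begin{equation}
\hat\varphi_\pm(\omega)=\M_\epsilon(\pm\omega)^{1/2},\qquad
\hat\varphi_0=\left(\frac{\Sp-p\operatorname{Re}\M_\epsilon}{1-p}\right)^{1/2}.
\end{equation}
The last root exists because $\Sp$ is uniformly positive on $V$ over the chosen interval. Since $\M(-\omega)$ is the complex conjugate of $\M(\omega)$, the kernels are real, and $\varphi_\beta(-t)=\varphi_{-\beta}(t)$ for $\beta\in\{0,+,-\}$.

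Let $b(t)$ be a stationary process that is redrawn at rate $\epsilon$ from $\{0,+,-\}$, with probabilities $p_0=1-p$ and $p_\pm=p/2$. With an independent Gaussian white noise $\bm\eta$, set
\begin{equation}
\f(t)=\int\varphi_{b(t')}(t-t')\,\bm\eta(t')\,dt' .
\end{equation}
Its spectrum is $\sum_\beta p_\beta\hat\varphi_\beta\hat\varphi_\beta^\dagger=\Sp$. It is reversible because $-b(-t)$ has the law of $b(t)$, and it is mixing because $(b,\bm\eta)$ is.

Given $b$, we have $u=\Phi_b\bm\eta$ with $\Phi_b=\sum_\beta\Phi^\beta 1_{\{b=\beta\}}$. Here $\Phi^\beta$ is the linear map obtained for constant $b=\beta$. All these maps have norm at most $c$. The conditional law of $X$ is $\gamma_{1+\mathcal K_b}$, with $\mathcal K_b=\Phi_b\Phi_b^*$.

We first show that $P$ is nearly Gaussian. Let $\Phi_{\rm G}$ belong to the kernel $\hat\varphi_{\rm G}=\Sp^{1/2}$, so that $\mathcal K=\Phi_{\rm G}\Phi_{\rm G}^*$. By convexity, and since $\psi(\nu)\le c(\nu-1)^2$ on the relevant range,
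\begin{equation}
\KL(P\|\gamma_{1+\mathcal K})\le c\av{\|\mathcal K_b-\mathcal K\|_2^2}\le c\av{\|\Phi_b-\Phi_{\rm G}\|_2^2}
\le cT\sum_\beta p_\beta\int|\varphi_\beta-\varphi_{\rm G}|^2dt .
\end{equation}
The sum vanishes as $p\to0$, by dominated convergence for $\beta=0$. We fix $p$ so that the right side is at most $\epsilon T$. Reversing both laws gives $\KL(\tilde P\|\gamma_{\mathcal N})\le\epsilon T$.

Next, let $E$ be the event that $b=+$ throughout $[0,T]$. Its probability is at least $\frac p2e^{-\epsilon T}$. On $E$, the maps $\Phi_b$ and $\Phi^+$ differ only in their action on $\bm\eta$ outside $[0,T]$. Therefore, uniformly on $E$,
\begin{equation}
\|\Phi_b-\Phi^+\|_2^2\le c+c\sum_\beta\int\min(|t|,T)|\varphi_\beta(t)|^2dt=o(T).
\end{equation}
It follows that $\mathcal K_b\sim\M_\epsilon$ and $\|\mathcal K_b-\mathcal M\|_2\le\epsilon\sqrt T+o(\sqrt T)$. The gradient of $\Delta(\mathcal N,\mathcal S)$ with respect to $\mathcal S$ is $\frac12\mathcal S^{-1}(\mathcal S-\mathcal N)\mathcal S^{-1}$. For large $T$, its Hilbert-Schmidt norm is at most $c\sqrt T$ on the segment from $1+\mathcal M$ to $1+\mathcal K_b$. Equation~\eqref{limit} thus gives $\Delta(\mathcal N,1+\mathcal K_b)\le T(\sigma_{\min}+c\epsilon)+o(T)$.

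Finally, we keep only the contribution of $E$ to $P$ and use convexity:
\begin{equation}
\mathcal D_T\le\epsilon T+\ln\frac2p+\sup_{b\in E}\KL(\tilde P\|\gamma_{1+\mathcal K_b}).
\end{equation}
The last divergence equals $\KL(\tilde P\|\gamma_{\mathcal N})+\Delta(\mathcal N,1+\mathcal K_b)$. This identity holds for every finite projection, because $\tilde P$ and $\gamma_{\mathcal N}$ have the same second moments, and it passes to the limit. We conclude that $\sigma\le\sigma_{\min}+c\epsilon$.

\section{Optimality of the upper bound}
\label{app:maxopt}
We fix $0<\epsilon<1$, then choose a large integer $L$, and take $T$ large last. Error terms written with $O$ or $o$ may depend on $\epsilon$.

\emph{A set of waveforms.} A word is a sequence $w=(w_1,\dots,w_L)$ with $w_j\in\{\pm1\}^n$, extended by zero for other $j$. For large $L$ there is a set of at most $4L^3$ words, closed under reversal, with two properties. A uniformly chosen word satisfies
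\begin{equation}
\av{w_j}=0,\qquad \av{w_jw_k^\T}=\delta_{jk}\I ,
\label{white}
\end{equation}
and, uniformly over all words $w,w'$ and lags $\ell$,
\begin{equation}
\sum_jw_{j+\ell}\,w_j'^\T=L\,\delta_{ww'}\delta_{\ell0}\I+O(\sqrt{L\ln L}).
\label{orth}
\end{equation}

We obtain this set from a random affine code \cite{Gallager}. Choose $d$ with $L^3\le2^d<2L^3$. For each of the $nL$ scalar positions $i$, draw $a_i\in\{0,1\}$ and $v_i\in\{0,1\}^d$ uniformly and independently. To each $m\in\{0,1\}^d$ assign the word with entries $(-1)^{a_i+m\cdot v_i}$, and add all the reversed words. With probability $1-O(1/L)$ the $v_i$ are distinct and nonzero, and then Eq.~\eqref{white} holds.

Words with different $m$ are pairwise independent arrays of fair signs. Consider a matrix element of the sum in Eq.~\eqref{orth}, other than the diagonal ones with $w=w'$ and $\ell=0$, which equal $L$. Its mean is $0$ or $1$; the latter can occur for a word and its own reversal. It depends on at most $2L$ independent signs, each of which changes it by at most $4$. By McDiarmid's inequality \cite{Raginsky}, it deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(16L)}$. There are $O(L^7)$ such elements, so a union bound with $t=12\sqrt{L\ln L}$ shows that the required set exists.

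\emph{The noise.} Choose a smooth, compactly supported, even, real symmetric $\hat\varphi(\omega)$ such that $\Sp_g=\Sp-\hat\varphi^2$ obeys
\begin{equation}
0\le\Sp_g\le\epsilon\I,\qquad \int\tr\Sp_g\,d\omega\le\epsilon .
\end{equation}
To do so, approximate $\Sp^{1/2}$ on $V$ by a smooth function over a large interval, reduce it by a factor close to one, and apply a smooth cutoff.

Let $\{t_i\}$ be a stationary renewal process with spacings uniform in $[L,L+1]$. Attach an independent uniformly chosen word $w^{(i)}$ to each point, and define a pulse train and a force by
\begin{equation}
\mathbf a(t)=\sqrt{1+\tfrac1{2L}}\,\sum_i\sum_{j=1}^Lw^{(i)}_j\delta(t-t_i-j),\qquad \f_c=\varphi*\mathbf a .
\end{equation}
By Eq.~\eqref{white}, the spectrum of $\mathbf a$ is exactly $\I$. The train is reversible in law. It is also mixing, being regenerative with spacings that have a density \cite{Asmussen}. Adding an independent Gaussian noise $\f_g$ with spectrum $\Sp_g$ gives an admissible mixing noise $\f=\f_c+\f_g$. We use the subscripts $c$ and $g$ for the corresponding parts of other quantities. Note that $R\h_c=\chi*R\mathbf a$ with $\hat\chi=\U\hat\varphi$, and that $R\mathbf a$ is again a possible train.

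\emph{Distance between histories.} Let $g,g'\in\{\varphi,\chi\}$ and $\Theta(s)=\int g^\T(t)g'(t+s)\,dt$. These are all Schwartz functions. For any two possible trains,
\begin{equation}
\int_0^T(g*\mathbf a)\cdot(g'*\mathbf a')\,dt
=L\sum_{i:\,0\le t_i\le T}\ \sum_{k:\,w'^{(k)}=w^{(i)}}\tr\Theta(t_i-t'_k)+O\!\left(T\sqrt{\tfrac{\ln L}{L}}+L\right).
\label{overlap}
\end{equation}
Indeed, up to a boundary error $O(L)$, we may keep only the words of $\mathbf a$ that start in $[0,T]$ and integrate over all times. Pairs of pulses from words $i$ and $k$ at lag $\ell$ share the factor $\Theta(t_i-t_k'+\ell)$, and we sum them using Eq.~\eqref{orth}. For fixed $i$, any unit interval contains at most three of the arguments $t_i-t'_k+\ell$ with $|\ell|<L$. The total error per word is therefore $O(\sqrt{L\ln L})$.

For equal trains and kernels, the inner sum in Eq.~\eqref{overlap} tends to $\tr\Theta(0)$ as $L\to\infty$. This equals $\av{|\f_c|^2}$ or $\av{|\h_c|^2}$. For $g=\chi$ and $g'=\varphi$, we have $\tr\Theta(s)=\av{\h_c(t)\cdot\f_c(t-s)}$. At most one $t_k'$ is closer than $L/2$ to $t_i$, and $\sup_s\tr\Theta(s)\ge0$ because $\Theta$ decays. The inner sum is thus at most $\sup_s\tr\Theta(s)+o(1)$. Moreover, $\f_g$ contributes at most $c\epsilon$ to $\Sigma(s)$. Expanding the square, we find for \emph{every} pair of trains
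\begin{equation}
\|u_c'\|^2\le cT,\qquad \tfrac12\|\tilde u_c-u_c'\|^2\ge T(\sigma_{\max}-\sigma_0-c\epsilon).
\label{distance}
\end{equation}

\emph{The divergence.} Define $\hat u=(0,\hat\f_c)$ by keeping the words that start in $[-2L,T+L]$ and rounding their starting times to multiples of $1/L$. The logarithm of the number of its values is $O[(1+T/L)\ln L]$. Also, $\hat\f_c-\f_c\to0$ uniformly on $[0,T]$ as $L\to\infty$. We can therefore assume $H\le\epsilon^2T$ and $\|u_c-\hat u\|^2\le\epsilon T$. Equation~\eqref{info} gives $I\le c\epsilon T$.

Write $\tilde X=\tilde u_c+Y$, where $Y=\tilde\zeta+\tilde u_g$ is Gaussian with covariance at most $c$. After dropping the term $-\frac12\|u_g'\|^2$, the exponent in $Z(\tilde X)$ is at most
\begin{equation}
\tfrac12\|\tilde u_c\|^2-\tfrac12\|\tilde u_c-u_c'\|^2+(u_c',Y)+(u_g',\tilde X-u_c').
\end{equation}
The Gaussian average over $u_g'$ replaces the last term by
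\begin{equation}
\tfrac12\|\mathcal K_g^{1/2}(\tilde X-u_c')\|^2\le\|\mathcal K_g^{1/2}\tilde X\|^2+\|\mathcal K_g\|\,\|u_c'\|^2 .
\end{equation}
By Eq.~\eqref{opbounds}, the first term on the right has mean $\tr(\mathcal K_g\mathcal N)\le c\epsilon T$, and the second is at most $c\epsilon T$. The term $(u_c',Y)$ contributes at most $c\epsilon T$, by Eq.~\eqref{net} applied to $u_c$. With Eq.~\eqref{distance},
\begin{equation}
\av{\ln Z(\tilde X)}\le\tfrac12\av{\|\tilde u_c\|^2}-T(\sigma_{\max}-\sigma_0-c\epsilon).
\end{equation}
Since $\av{\|\tilde u\|^2}\ge\av{\|\tilde u_c\|^2}$, Eq.~\eqref{identity} yields $\sigma\ge\sigma_{\max}-c\epsilon$.

\section{Intermediate values}
\label{app:inter}
Let $\f_1$ and $\f_2$ be independent noises from Appendices~\ref{app:minopt} and \ref{app:maxopt}. In this appendix constants may depend on them, but not on $T$. For each angle $\vartheta$, the noise $\f_1\cos\vartheta+\f_2\sin\vartheta$ is admissible and mixing. We show that $\mathcal D_T/T$ is Lipschitz in $\vartheta$, uniformly in $T$. Then $\sigma$ is continuous in $\vartheta$ and takes all values between $\sigma_{\min}+O(\epsilon)$ and $\sigma_{\max}-O(\epsilon)$, which completes the proof of the main result.

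By Eq.~\eqref{identity}, $\mathcal D_T$ equals $\av{\ln Z(X)}-\av{\ln Z(\tilde X)}$ up to terms independent of $\vartheta$. Let $\Xi$ be the finite list of scalar products $(u_a',\zeta)$, $(u_a',u_b)$ and $(u_a',u_b')$, with $a,b\in\{1,2\}$. Then $\av{\ln Z(X)}$ is the value of the convex function
\begin{equation}
\Lambda(\alpha)=\left\langle\ln\av{e^{\alpha\cdot\Xi}}'\right\rangle
\end{equation}
on a smooth curve $\alpha(\vartheta)$ that does not depend on $T$. It suffices to prove $|\Lambda|\le cT$ in a fixed neighborhood of this curve, since convexity then bounds the gradient on the curve by $cT$.

Jensen's inequality gives $\Lambda\ge-cT$. On the curve, the terms quadratic in the primed variables have a nonpositive sum. In a small neighborhood they are therefore at most $\delta(\|u_1'\|^2+\|u_2'\|^2)$, with $\delta$ as small as we wish. Independence and the Cauchy-Schwarz inequality give
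\begin{equation}
2\Lambda\le\sum_{a=1,2}\left[\ln\av{e^{2\delta\|u_a\|^2}}+\left\langle\ln\av{e^{(u_a',Y_a)}}'\right\rangle\right],
\end{equation}
where $Y_a$ is a combination of $\zeta,u_1,u_2$ with bounded coefficients, and has covariance at most $c$.

Conditional on $b(t)$ or on the pulse train, $u_a$ is Gaussian. Its covariance has norm at most $c$ and trace at most $cT$, and its squared mean is at most $cT$. The first term is thus at most $cT$ for small $\delta$. For the second term, $\ln\av{e^{(u_1',Y_1)}}'\le\frac12\sum_\beta\|\Phi^{\beta*}Y_1\|^2$, whose mean is at most $cT$. The Gaussian part of $u_2'$ is treated in the same way. The remaining part obeys $\|u_c'\|^2\le cT$. We bound its products with $u_1$ and $u_2$ by the Cauchy-Schwarz inequality, and average over $\zeta$ inside the logarithm. This again gives $cT$. The argument for $\av{\ln Z(\tilde X)}$ is identical, with tildes on the unprimed variables.

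\section{Derivation of the strong-driving limit}
\label{app:strong}
Here $u$ and $\tilde u$ refer to $\lambda=1$, and constants may depend on the Markov process but not on $\lambda$. We write $Q=\frac12\av{\dist^2(\h,\mathcal F)}$. Both $\f$ and $\h$ are bounded and continuous in mean square.

For the upper estimate, divide $[0,T]$ into intervals of length $\delta<1$. Given $\f$, consider the following event for the independent copy: for every $j$, on $[j\delta+\delta^2,(j+1)\delta)$ the force $\f'$ equals a chosen point of $\mathcal F$ nearest to $R\h(j\delta)$. By irreducibility and the Markov property, its probability is at least $e^{-c_\delta T}$, with $c_\delta$ independent of $\lambda$. Restrict the average in $Z$ to this event and apply Jensen's inequality. The term linear in $\tilde\zeta$ has zero mean, and $I\ge0$, so Eq.~\eqref{identity} gives
\begin{equation}
\mathcal D_T\le(\sigma_0+c_\delta)T+\tfrac12\lambda^2\av{\|\tilde u-u'\|^2},
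\end{equation}
with $u'$ conditioned on the event. The last term is at most $\lambda^2[T(Q+\epsilon_\delta)+c]$, where $\epsilon_\delta\to0$ as $\delta\to0$. Taking $T\to\infty$, $\lambda\to\infty$ and $\delta\to0$ in this order proves $\limsup\sigma/\lambda^2\le Q$.

For the lower estimate, let $\hat u=(0,\hat\f)$ with $\hat\f(t)=\f(\delta\lfloor t/\delta\rfloor)$. Then $H\le cT/\delta$ and $\|u-\hat u\|^2\le c(1+\delta J)$, where the number $J$ of jumps in $[0,T]$ is dominated by a Poisson variable of mean $cT$. Every history satisfies $\|\tilde u-u'\|^2\ge\int_0^T\dist^2(R\h,\mathcal F)\,dt$. Equation~\eqref{identity}, followed by Eqs.~\eqref{info} and \eqref{net}, therefore gives
\begin{align}
\mathcal D_T&\ge\lambda^2QT-I-\left\langle\ln\av{e^{\lambda(u',\tilde\zeta)}}'\right\rangle\nonumber\\
&\ge\lambda^2QT-cT\left(\frac1\delta+\lambda^2\delta+\frac{\lambda}{\sqrt\delta}+e^{c\lambda^2\delta}\right)-c\lambda^2 .
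\end{align}
Set $\delta=\mu/\lambda^2$, and take $T\to\infty$ and then $\lambda\to\infty$. We obtain $\liminf\sigma/\lambda^2\ge Q-c(\mu^{-1}+\mu^{-1/2})$. Letting $\mu\to\infty$ proves Eq.~\eqref{strong}.

For Gaussian noise, the integrand of Eq.~\eqref{Gauss} divided by $\lambda^2$ is
\begin{equation}
\tr\left[(\I+\lambda^2\Sp)^{-1}(\U\Sp\U^\dagger-\Sp\U\U^\dagger)\right]+\lambda^{-2}\left[\tr(\U\U^\dagger)-n\right].
\end{equation}
The second term contributes $\sigma_0/\lambda^2$. The first is bounded by $c\tr\Sp$, and $(\I+\lambda^2\Sp)^{-1}\to\I-\Pi$. Dominated convergence gives $\sigma_{\rm G}/\lambda^2\to\frac12\av{|(\I-\Pi)\h|^2}=\frac12\av{\dist^2(\h,V)}$.

\end{document}
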